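\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Question*}{Question}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Modular differential equations of arbitrary order]
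{Modular Ordinary Differential Equations of Arbitrary Order: Existence and Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11; 34M03; 34M35}

\begin{abstract}
Chen, Lin and Yang asked whether the irreducibility of the Bol representation of a modular ordinary differential equation (MODE) with apparent singularities can be read off from its local exponents. They settled the case of order $3$ on $\SL(2,\Z)$ under two integrality assumptions. We answer the question in every order, for every cofinite Fuchsian group with cusps, and for arbitrary complex exponents at the cusps. An explicit numerical criterion decides whether all, none, or only some of the MODEs with given exponents are irreducible, and in the last case it gives the codimension of the reducible locus. We also prove that MODEs exist for all admissible exponents and all positions of the singular points, and that their degree is a product of Weyl dimensions. In order $3$ this solves an existence problem of the same authors and corrects the count they suggested.
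\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\SL(2,\mathbb R)$ be a discrete subgroup of finite covolume with at least one cusp, for instance a group commensurable with $\SL(2,\Z)$. For $n\ge2$, consider an equation
\begin{equation}\label{eq:mode}
y^{(n)}+Q_2(z)y^{(n-2)}+\dots+Q_n(z)y=0
\end{equation}
with meromorphic coefficients on the upper half plane $\HH$. It is a \emph{modular ordinary differential equation} (MODE) on $\Gamma$ if the slash operators $y\mapsto y|_{1-n}\gamma$, $\gamma\in\Gamma$, take local solutions to local solutions. For $n=3$ this means that $Q_2$ and $Q_3-\frac12Q_2'$ transform with weights $4$ and $6$. We impose two conditions.
\begin{itemize}
\item[(H1)] The singularities in $\HH$ and at the cusps are regular.
\item[(H2)] The singularities in $\HH$ are apparent: the local exponents differ by integers and the solutions contain no logarithms.
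\end{itemize}
By (H2), continuation around a point of $\HH$ multiplies all solutions by one constant. The slash operators therefore define a projective representation of $\Gamma$ on the solution space. This is the \emph{Bol representation}, introduced by Lin and Yang \cite{LY} for $n=2$. We call the MODE irreducible if this representation is. Chen, Lin and Yang \cite{CLY} raised the following problem for third order equations.

\begin{Question*}
Do the local exponents decide whether a MODE is irreducible, and if so, how?
\end{Question*}

They answered it for $\Gamma=\SL(2,\Z)$, assuming that the exponents at $\rho=(-1+\sqrt3\,\ii)/2$ are integers and that
\begin{itemize}
\item[(H3)] the exponents at the cusp differ by integers.
\end{itemize}
In that case the MODE is irreducible exactly when its exponents at $\ii$ are not all congruent modulo $2$ \cite[Theorem~1.3]{CLY}. Here we answer the question for all $n$ and all $\Gamma$, assuming only (H1) and (H2).

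We need some notation. Let $C$ be the compactification of $\Gamma\backslash\HH$, $g$ its genus, $\Sigma$ its set of cusps and $c=|\Sigma|$. Fix a finite set $P\subset C\setminus\Sigma$ containing the elliptic points. Let $e_p$ be the order of $p\in P$, with $e_p=1$ if $p$ is not elliptic, and put
\[
v=2g-2+c+\sum_{p\in P}(1-1/e_p)>0.
\]
An \emph{exponent datum} $\kappa$ assigns to each $p\in P$ numbers $\kappa_p^{(1)}<\dots<\kappa_p^{(n)}$ with integer differences and sum $\binom n2$, and to each $\sigma\in\Sigma$ complex numbers $\kappa_\sigma^{(1)},\dots,\kappa_\sigma^{(n)}$ with sum $0$. Let $M(\kappa)$ be the set of MODEs that satisfy (H1) and (H2), have these exponents, and have no other singularities. Every MODE satisfying (H1) and (H2) lies in some $M(\kappa)$.

The coset $\kappa_p^{(1)}+\Z$ splits into $e_p$ \emph{classes} $\nu$ modulo $e_p$. A \emph{type} of rank $r\ge1$ is a family $\beta=(\beta_{p,\nu})$ of nonnegative integers with $\sum_\nu\beta_{p,\nu}=r$ for all $p\in P$. It \emph{uses} the class $\nu$ at $p$ if $\beta_{p,\nu}>0$. Counting the exponents in each class gives the type $\alpha$ of $\kappa$, which has rank $n$. For types $\beta,\beta'$ of ranks $r,r'$, set
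\[
\form\beta{\beta'}=(2-2g-c-|P|)\,rr'+\sum_{p,\nu}\beta_{p,\nu}\beta'_{p,\nu},
\qquad d(\beta)=1-\tfrac12\big(\form\beta\beta+cr\big).
\]
A type of rank $r\ge2$ is \emph{degenerate} if $g=0$ and one of the following holds:
\begin{itemize}
\item[(D1)] $c=2$ and $\beta$ uses only one class at each point;
\item[(D2)] $c=1$ and $\sum_p(r-\max_\nu\beta_{p,\nu})<r$;
\item[(D3)] $c=1$, $r\ge4$, and $\beta$ has multiplicities $(r/2,r/2)$ at two points and uses one class at each other point.
\end{itemize}
All other types, including those of rank $1$, are \emph{admissible}. Our first result concerns existence. Write $\kappa_{p,\nu}^{(1)}<\kappa_{p,\nu}^{(2)}<\cdots$ for the exponents at $p$ in the class $\nu$.

\begin{Theorem}\label{thm:exist}
If $\alpha$ is admissible, then $M(\kappa)$ is a nonempty affine complete intersection of pure dimension $d(\alpha)-g$. Suitable affine linear functions of the coefficients map it onto $\C^{d(\alpha)-g}$ by a finite flat morphism of degree
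\begin{equation}\label{eq:N}
N(\kappa)=\prod_{p,\nu}\ \prod_{1\le k<l\le\alpha_{p,\nu}}
\frac{\kappa_{p,\nu}^{(l)}-\kappa_{p,\nu}^{(k)}}{e_p(l-k)}.
\end{equation}
In particular, if $d(\alpha)=g$, there are exactly $N(\kappa)$ such MODEs, counted with multiplicity.
\end{Theorem}

The scheme structure, and hence the multiplicity, is the one given by Frobenius' method. The inner product in \eqref{eq:N} is Weyl's dimension formula for $\mathrm{GL}(\alpha_{p,\nu})$. No assumption is made on the position of the points of $P$.

A \emph{splitting} is a pair $(\beta,I)$ such that $\beta$ and $\alpha-\beta$ are both admissible types, and $I\subset\Sigma\times\{1,\dots,n\}$ has $r$ elements over each cusp, where $r$ is the rank of $\beta$. Put $\kappa_p(\beta)=\sum_\nu\sum_{k\le\beta_{p,\nu}}\kappa_{p,\nu}^{(k)}$ and
\begin{equation}\label{eq:s}
s(\beta,I)=-\frac{r(n-r)}2\,v-\sum_{(\sigma,k)\in I}\kappa_\sigma^{(k)}
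-\sum_{p\in P}\frac1{e_p}\left(\kappa_p(\beta)-\binom r2\right).
\end{equation}
By the valence formula, this is the number of unforced zeros that the Wronskian of an invariant subspace with these data would have. Finally, define $\eps(\beta)=-\form\beta{\alpha-\beta}$ and
\[
\eps(\kappa)=\min\big\{\eps(\beta):(\beta,I)\text{ is a splitting with }s(\beta,I)\in\Z_{\ge0}\big\},
\qquad\min\varnothing=\infty.
\]
Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $\kappa$ be any exponent datum of order $n\ge2$ on $\Gamma$.
\begin{itemize}
\item[(1)] If $\alpha$ is degenerate or $\eps(\kappa)\le1$, then every MODE in $M(\kappa)$ is reducible.
\item[(2)] If $\alpha$ is admissible and $\eps(\kappa)=\infty$, then every MODE in $M(\kappa)$ is irreducible.
\item[(3)] If $\alpha$ is admissible and $2\le\eps(\kappa)<\infty$, then the reducible MODEs form a nonempty closed subvariety of $M(\kappa)$ of codimension exactly $\eps(\kappa)-1$.
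\end{itemize}
\end{Theorem}

Thus an irreducible MODE with exponents $\kappa$ exists if and only if $\alpha$ is admissible and $\eps(\kappa)\ge2$. The exponents fail to decide irreducibility precisely in case (3). In the setting of \cite{CLY}, the two theorems give the following.

\begin{Corollary}\label{cor:three}
Let $\Gamma=\SL(2,\Z)$, $n=3$ and $P=\{\ii,\rho,z_1,\dots,z_m\}$. A MODE in $M(\kappa)$ is irreducible if and only if
\begin{itemize}
\item[(a)] $\{3\kappa_\ii^{(1)},3\kappa_\ii^{(2)},3\kappa_\ii^{(3)}\}\equiv\{0,0,1\}\bmod2$,
\item[(b)] $\{\kappa_\rho^{(1)},\kappa_\rho^{(2)},\kappa_\rho^{(3)}\}\equiv\{0,1,2\}\bmod3$, and
\item[(c)] none of the numbers $6\kappa_\infty^{(k)}$ is an odd integer.
\end{itemize}
Under {\rm(H3)}, condition {\rm(a)} implies the other two. If {\rm(a)} and {\rm(b)} hold, and $\kappa_\ii'<\kappa_\ii''$ are the two exponents at $\ii$ with even difference, then $M(\kappa)$ consists of
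\begin{equation}\label{eq:three}
\frac{\kappa_\ii''-\kappa_\ii'}2\prod_{j=1}^m
\big(\kappa_{z_j}^{(2)}-\kappa_{z_j}^{(1)}\big)\big(\kappa_{z_j}^{(3)}-\kappa_{z_j}^{(2)}\big)
\frac{\kappa_{z_j}^{(3)}-\kappa_{z_j}^{(1)}}2
\end{equation}
equations, counted with multiplicity.
\end{Corollary}

The existence of these equations was left open in the closing remark of \cite[Section~5]{CLY}. The count suggested there has $\kappa_{z_j}^{(3)}-\kappa_{z_j}^{(1)}-1$ in place of the last factor of \eqref{eq:three}, so it is too large as soon as some $z_j$ is actually singular. For instance, a point with exponents $-\frac13,\frac23,\frac83$ contributes the factor $3$ rather than $4$. Under (H3), the equations counted by \eqref{eq:three} come from quasimodular forms of depth $2$ by \cite[Theorem~1.4]{CLY}.

\begin{Corollary}\label{cor:six}
For $\Gamma=\SL(2,\Z)$, case $(3)$ of Theorem~{\rm\ref{thm:main}} occurs in order $n$ if and only if $n\ge6$. It then occurs already for MODEs with no singularities in $\HH$ and integer exponents at the cusp.
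\end{Corollary}

Several special cases and ingredients are known. Eremenko and Tarasov \cite{ET} counted second order equations with three non-apparent singularities by B\'ezout's theorem. The weights that we use appear in work of Chen and Lin \cite{CL} on third order equations on tori. Weyl's formula arises in the same way for monodromy-free opers in Feigin, Frenkel and Rybnikov \cite{FFR}. On $\PP^1$, when the exponents in each class are consecutive, so that $N=1$, Oshima \cite{Osh} constructed the equations and studied their irreducibility, with complete results in the rigid case.

For $\SL(2,\Z)$, the admissible types are the dimension vectors of irreducible representations studied by Westbury \cite{Wes}, and Tuba and Wenzl \cite{TW} classified these representations up to rank $5$. The existence of irreducible representations with given local monodromy is the Deligne--Simpson problem \cite{CBH,Sim}. Its solution does not say which representations come from equations with prescribed exponents and no further singularities, and this is the point at issue here. We do not decide when $M(\kappa)$ is nonempty for degenerate $\alpha$, nor whether the multiplicities in Theorem~\ref{thm:exist} are generically $1$.

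The paper is organized as follows. Section~\ref{sec:curve} transfers the problem to the curve $C$, and Section~\ref{sec:types} studies admissible types. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}, Theorem~\ref{thm:main} in Section~\ref{sec:red}, and the corollaries in Section~\ref{sec:sl2}. Both theorems depend on a local lemma about families of equations with unbounded coefficients, which is proved in Appendix~\ref{app}.

\section{MODEs as Fuchsian equations on the modular curve}\label{sec:curve}

In this section we restate the problem in a form that can be applied to the factors of an equation as well. Let $D=P\cup\Sigma$ and $\Omega=K_C(D)$, so that $\deg\Omega=v+\sum_p1/e_p>0$. Let $\cN$ be a line bundle on $C$. By an \emph{operator} of order $n\ge1$ on $\cN$ we mean a differential operator $L\colon\cN\to\cN\otimes\Omega^n$ that is locally of the form
\begin{equation}\label{eq:local}
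L=\theta^n+q_1(x)\theta^{n-1}+\dots+q_n(x),\qquad q_j\text{ holomorphic}.
\end{equation}
Here $x$ is a local coordinate, $\theta=x\,d/dx$ at the points of $D$, and $\theta=d/dx$ elsewhere. The Wronskian of $L$ is a multivalued section of $\cN^n\otimes\Omega^{\binom n2}$. Counting its zeros gives the Fuchs relation: the sum of all exponents at the points of $D$ is $n\deg\cN+\binom n2\deg\Omega$.

Fix distinct exponents $\lambda_p^{(1)},\dots,\lambda_p^{(n)}$ at each $p\in P$. Classes are now taken modulo $\Z$, and $\alpha$ denotes the type of $\lambda$. The exponents $\mu=(\mu_i)$ at the cusps, indexed by $i\in\Sigma\times\{1,\dots,n\}$, are allowed to vary in the affine space $H$ of dimension $cn-1$ defined by the Fuchs relation. Let $X_\mu$ be the set of operators with exponents $(\lambda,\mu)$ and without logarithms at the points of $P$, and put
\[
\cX=\{(\mu,L):\mu\in H,\ L\in X_\mu\}.
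\]

The group $\pi=\pi_1(C\setminus D)$ has generators $S_i,S_i'$ $(1\le i\le g)$ and $T_p$ $(p\in D)$, with the relation
\begin{equation}\label{eq:relation}
\prod_i[S_i,S_i']\prod_{p\in D}T_p=1.
\end{equation}
We put a fixed cusp $\infty$ last in the product. Write $\ee(x)=\exp(2\pi\ii x)$. A representation of $\pi$ has \emph{type} $\beta$ if each $T_p$, $p\in P$, is diagonalizable and has the eigenvalue $\ee(\nu)$ with multiplicity $\beta_{p,\nu}$. The solution space of $L\in X_\mu$ has type $\alpha$.

\begin{Lemma}\label{lem:descent}
There are constants $\phi_\sigma$ with $\sum_\sigma\phi_\sigma=(n-1)v/2$ for which the following holds. Take $\cN=\mathcal O_C$, $\lambda_p^{(k)}=\kappa_p^{(k)}/e_p$ and $\mu_{(\sigma,k)}=\kappa_\sigma^{(k)}+\phi_\sigma$. Then $M(\kappa)$ is identified with the set of $L\in X_\mu$ having a prescribed coefficient $q_1$, and $X_\mu\cong M(\kappa)\times H^0(K_C)$. Invariant subspaces of the Bol representation correspond to $\pi$-invariant subspaces.
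\end{Lemma}

\begin{proof}
Let $w(z)\,dz$ be the pullback of a nonzero meromorphic differential on $C$. Let $\eta$ be a differential on $C$ with at most simple poles and with residue $-\operatorname{ord}_z(w)/e_z$ at the image of each $z\in\HH$. It exists because the remaining residue can be placed at a cusp. Then $w\exp\int\eta$ is holomorphic and nowhere zero on $\HH$, and it has weight $2$ up to a character. By the valence formula its orders at the cusps add up to $v$. Let $F$ be its $\frac{n-1}2$-th power, and let $\phi_\sigma$ be the order of $F$ at $\sigma$.

As $y$ runs over the solutions of a MODE in $M(\kappa)$, the functions $Fy$ form a space stable under $z\mapsto\gamma z$. It descends to the solution space of an operator in $X_\mu$. Conversely, pulling back $L\in X_\mu$ and dividing its solutions by $F$ gives an equation like \eqref{eq:mode} with an extra term $Q_1y^{(n-1)}$. The differential $-Q_1\,dz$ is the logarithmic differential of the Wronskian, so it is $\Gamma$-invariant. The conditions on the sums of the exponents make it holomorphic on $C$. Finally, $\omega\in H^0(K_C)$ acts on $X_\mu$ by multiplying the solutions by $\exp\int\omega$. This preserves invariant subspaces and changes $Q_1\,dz$ by $-n\omega$.
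\end{proof}

For a type $\beta\le\alpha$ of rank $r$, let $\lambda_p(\beta)$ be the sum obtained by taking the $\beta_{p,\nu}$ lowest exponents in each class at $p$. Put $\mu_I=\sum_{i\in I}\mu_i$ and
\begin{equation}\label{eq:s2}
s(\beta,I)=r\deg\cN+\binom r2\deg\Omega-\mu_I-\sum_{p\in P}\lambda_p(\beta).
\end{equation}
In the situation of Lemma~\ref{lem:descent}, this agrees with \eqref{eq:s}. The Fuchs relation gives
\begin{equation}\label{eq:compl}
s(\beta,I)+s(\alpha-\beta,I^c)\in\Z,
\end{equation}
where $I^c$ is the complement of $I$.

\begin{Lemma}\label{lem:fuchs}
If $L\in X_\mu$ has an invariant subspace $W$ of type $\beta$, then $s(\beta,I)\in\Z_{\ge0}$ for some $I$.
\end{Lemma}

\begin{proof}
The monic equation with solution space $W$ is a Fuchsian right factor of $L$, so its indicial polynomials divide those of $L$. Its exponents at the cusps define $I$. Its exponents at $p\in P$ add up to an element of $\lambda_p(\beta)+\Z_{\ge0}$. The Wronskian of $W$ is holomorphic outside $D$, and its orders add up to $r\deg\cN+\binom r2\deg\Omega$.
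\end{proof}

\section{Admissible types}\label{sec:types}

This section has two aims. We show that reducibility can always be detected by a splitting, and we prove the vanishing statement needed in Section~\ref{sec:exist}.

When $g=0$ and $c=1$, two observations will be used. First, if $\chi$ has rank $1$ and uses the class $\chi_p$ at $p$, then
\begin{equation}\label{eq:chi}
\form\chi\beta=r-\sum_p(r-\beta_{p,\chi_p}).
\end{equation}
So (D2) says that $\form\chi\beta>0$ for some $\chi$ of rank $1$. Second,
\begin{itemize}
\item[$(*)$] a type of rank at least $3$ that uses two classes at two points, and one class at each other point, satisfies (D2) or (D3).
\end{itemize}

\begin{Lemma}\label{lem:forced}
Let $\beta$ be degenerate of rank $r$. Let $\varphi=\beta/r$ in case {\rm(D1)}, let $\varphi$ be a type of rank $1$ with $\form\varphi\beta>0$ in case {\rm(D2)}, and let $\varphi=2\beta/r$ in case {\rm(D3)}. Then $\varphi$ is admissible, and every representation $V$ of type $\beta$ has both a subrepresentation and a quotient of type $\varphi$. In particular, irreducible representations have admissible types.
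\end{Lemma}

\begin{proof}
Admissibility is clear. By duality it suffices to find a subrepresentation. In case (D1), $\pi$ acts through one matrix and scalars. In case (D2), the eigenspaces of the $T_p$ selected by $\varphi$ have total codimension less than $r$, so they meet.

In case (D3), a representation amounts to two decompositions $V=V_1\oplus V_2=V_3\oplus V_4$ into halves. Generically $V_3$ and $V_4$ are graphs of isomorphisms $f,f'\colon V_1\to V_2$. An eigenvector $u$ of $f^{-1}f'$ then gives the invariant plane spanned by $u$ and $f(u)$. The general case follows by taking limits in the Grassmannian.
\end{proof}

\begin{Lemma}\label{lem:split}
A reducible representation $V$ of admissible type $\alpha$ has a proper nonzero subrepresentation $W$ such that $W$ and $V/W$ both have admissible types.
\end{Lemma}

\begin{proof}
Suppose not. Let $\varphi_0$ be the type of an irreducible subrepresentation. Then $\alpha-\varphi_0$ is degenerate. Lemma~\ref{lem:forced} attaches to it an admissible type $\varphi_1$, which is the type of a quotient of $V$. Hence $\alpha-\varphi_1$ is degenerate, and the attached type $\varphi_2$ is the type of a subrepresentation of $V$. Continuing, we obtain types $\varphi_k$ such that $\alpha-\varphi_k$ is degenerate and $\varphi_{k+1}$ is attached to it. In particular $g=0$ and $n\ge3$.

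If $c=2$, then $\alpha=\varphi_1+(n-1)\varphi_2$, and $\alpha-\varphi_2$ uses one class at each point. So $\varphi_1=\varphi_2$ and $\alpha$ is degenerate, a contradiction.

Let $c=1$, and suppose that (D3) occurs. Then $\alpha=\varphi+l\omega$ with $\varphi=\varphi_k$, $\omega=\varphi_{k+1}$ of rank $2$, and $l\ge2$. The type $\alpha-\omega$ uses the same classes as $\alpha$, so by $(*)$ it does not satisfy (D3). For $\chi$ of rank $1$ we have $\form\chi\omega\le0$. If equality holds, then $\form\chi{\alpha-\omega}=\form\chi\alpha\le0$. Otherwise $\form\chi{\alpha-\omega}\le\form\chi\varphi-1\le0$. So $\alpha-\omega$ is admissible, a contradiction.

In the remaining case $\varphi_1,\varphi_2,\varphi_3$ have rank $1$, with $\form{\varphi_2}{\alpha-\varphi_1}\ge1$ and $\form{\varphi_3}{\alpha-\varphi_2}\ge1$. Since $\form{\varphi_3}\alpha\le0$, we have $\form{\varphi_3}{\varphi_2}\le-1$. So $\varphi_2$ and $\varphi_3$ differ at $h\ge2$ points. The type $\psi=\alpha-\varphi_1-\varphi_2$ has rank $n-2\ge1$, and \eqref{eq:chi} gives
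\[
\form{\varphi_2}\psi\ge0,\qquad
\form{\varphi_3}\psi\ge1-\form{\varphi_3}{\varphi_1}\ge0,\qquad
\form{\varphi_2+\varphi_3}\psi\le(2-h)(n-2)\le0.
\]
Equality holds throughout. Thus $h=2$, $\varphi_1=\varphi_3$, and $\psi$ uses only classes used by $\varphi_2+\varphi_3$. By $(*)$, $\alpha$ is degenerate, again a contradiction.
\end{proof}

For a type $\beta$ of rank $r$ and $p\in P$, list the integers $1,\dots,\beta_{p,\nu}$ for all $\nu$ together, in nondecreasing order, as $\ell_1(p)\le\dots\le\ell_r(p)$. At the cusps put $\ell_j(\sigma)=1$. Define
\[
\mathcal B_j=\Omega^j\Big(-\sum_{p\in D}\ell_j(p)\,p\Big),\qquad
B_j(\beta)=H^0(\mathcal B_j),\qquad B(\beta)=\bigoplus_{j=1}^rB_j(\beta).
\]
Note that $B_1(\beta)=H^0(K_C)$. The space $B(\beta)$ is the parabolic Hitchin base of \cite{BK}. The vanishing below is the ``OK condition'' of \cite{BDD}, where it is compared with Simpson's conditions \cite{Sim}; see also \cite{LL}. We include a proof.

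\begin{Lemma}\label{lem:ok}
If $\beta$ is admissible, then $H^1(\mathcal B_j)=0$ for $2\le j\le r$, and $\dim B(\beta)=d(\beta)$.
\end{Lemma}

\begin{proof}
Fix $j\ge2$ and put $w_p=j-\ell_j(p)\ge0$. We show that
\[
\deg\mathcal B_j-(2g-2)=(j-1)(2g-2+c)+\sum_{p\in P}w_p>0.
\]
This is clear if $2g-2+c>0$. If $g=0$ and $c=2$, then $\beta$ uses two classes at some $p$, and there $w_p>0$.

Let $g=0$ and $c=1$. We need $\sum w_p\ge j$. Put $r_p=r-\max_\nu\beta_{p,\nu}$, so that $\sum r_p\ge r$. In the list at $p$, among equal entries put first the one from a fixed largest class. Then $w_p$ counts those of the first $j$ entries that come from other classes, so $w_p\le r_p$. If $w_p<r_p$, each value up to $\ell_j(p)$ occurs at least twice in the list. Then $w_p\ge\ell_j(p)-1$, that is, $w_p\ge(j-1)/2$. Equality forces $j\ge3$ and that exactly two classes are used at $p$.

If $w_p=r_p$ for all $p$ except possibly $p_0$, then $\sum w_p\ge w_{p_0}+r-r_{p_0}\ge w_{p_0}+\ell_j(p_0)=j$. Otherwise $\sum w_p\ge j-1$, and equality is excluded by $(*)$.

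The dimension formula follows from Riemann--Roch and the identity
\[
\sum_{j=1}^r(j-\ell_j(p))=\tfrac12\Big(r^2-\sum_\nu\beta_{p,\nu}^2\Big).\qedhere
\]
\end{proof}

\section{Polynomial systems and the existence of MODEs}\label{sec:exist}

We now prove Theorem~\ref{thm:exist}. The idea is to deform the conditions for the absence of logarithms to a weighted homogeneous system, and to show that no solution escapes to infinity during the deformation.

Let $\alpha$ be admissible, and write $B=B(\alpha)$. The sheaf of logarithmic differential operators $\cN\to\cN\otimes\Omega^n$ of order less than $n$ is filtered by the order, with quotients $\Omega,\dots,\Omega^n$. These have no $H^1$. Hence operators of the form \eqref{eq:local} exist, and each can be written uniquely as
\begin{equation}\label{eq:f}
L=L_0+\sum_{j=1}^n\Lambda_j(f_j),\qquad f_j\in H^0(\Omega^j).
\end{equation}
Here $L_0$ is fixed, and the $\Lambda_j$ are fixed linear maps such that $\Lambda_j(f_j)$ equals $f_j\theta^{n-j}$ plus terms of lower order. Locally, $q_j-f_j$ is an affine function of $f_1,\dots,f_{j-1}$.

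Let $u^p_{j,k}$ be the coefficient of $x^k$ in $q_j$ at $p\in D$. Let $b_j$ be the image of $f_j$ under a fixed linear projection $H^0(\Omega^j)\to B_j(\alpha)$. By Lemma~\ref{lem:ok}, for $j\ge2$ and given $f_1,\dots,f_{j-1}$, the values of $b_j$ and of the $u^p_{j,k}$ with $k<\ell_j(p)$ can be prescribed freely, and they determine $f_j$. The same holds for $j=1$, subject only to the Fuchs relation. The $u^p_{j,0}$ are determined by the exponents. So the pairs $(\mu,L)$ for which $L$ has exponents $(\lambda,\mu)$ form an affine space $H\times B\times U$, where $U$ has the coordinates
\[
u^p_{j,k},\qquad p\in P,\quad 1\le k<\ell_j(p).
\]
Moreover,
\begin{itemize}
\item[$(**)$] every $u^p_{j,k}$ is a polynomial in $(\mu,b)$ plus a linear combination of coordinates $u^{p'}_{j',k'}$ of $U$ with $j'\le j$.
\end{itemize}
By Lemma~\ref{lem:frob}, $\cX$ is cut out of $H\times B\times U$ by one equation for each pair of exponents in the same class at a point of $P$. The number of equations is $\sum_{p,\nu}\binom{\alpha_{p,\nu}}2=\dim U$.

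\begin{Proposition}\label{prop:finite}
If $\alpha$ is admissible, the projection $\cX\to H\times B$ is finite and flat of degree
\[
N=\prod_{p,\nu}\prod_{k<l}\frac{\lambda_{p,\nu}^{(l)}-\lambda_{p,\nu}^{(k)}}{l-k},
\]
where $\lambda_{p,\nu}^{(1)}<\lambda_{p,\nu}^{(2)}<\cdots$ are the exponents in the class $\nu$. In particular, each $X_\mu$ is nonempty of pure dimension $d(\alpha)$.
\end{Proposition}

\begin{proof}
In the equations at $p$, replace $u^p_{j,k}$ by $\tau u^p_{j,k}$ for all $k\ge\ell_j(p)$, where $\tau$ is a new variable. This defines a scheme $\mathcal Y\subset\C\times H\times B\times U$, whose fibre over $\tau=1$ is $\cX$.

\textbf{Step 1.} We show that $\mathcal Y\to\C\times H\times B$ is finite. As it is affine, it suffices to check the valuative criterion of properness over $R=\C[[t]]$, with fraction field $\K$. Take a $\K$-point of $\mathcal Y$ at which $\tau,\mu,b$ lie in $R$, and suppose that some coordinate of $U$ does not. After replacing $t$ by a root, we can choose $0\ne\hbar\in tR$ such that the elements $\hbar^ju^p_{j,k}$, $1\le k<\ell_j(p)$, lie in $R$ and one of them is a unit.

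By $(**)$, $\hbar^ju^p_{j,k}\in R$ for all $k$. At each $p\in P$, let $\tilde q_j$ be the series obtained from $q_j$ by inserting the factors $\tau$. The operator $\theta^n+\sum\tilde q_j\theta^{n-j}$ has exponents $\lambda_p$ and no logarithms. For the vector $Y=((\hbar\theta)^ky)_{0\le k<n}$ it gives a system $\hbar\theta Y=AY$, where $A$ is the companion matrix of $\xi^n+\sum\hbar^j\tilde q_j\xi^{n-j}$ and has entries in $R[[x]]$. Lemma~\ref{lem:limit} shows that $\hbar^ju^p_{j,k}\in tR$ for $k<\ell_j(p)$. This contradicts the choice of $\hbar$.

\textbf{Step 2.} The scheme $\mathcal Y$ is defined by $\dim U$ equations and is finite over $\C\times H\times B$. So it is a complete intersection, and therefore flat over this smooth connected base. We compute the degree on a fibre with $\tau=0$. There the equations involve only the coordinates of $U$. If $u^p_{j,k}$ is given weight $k$, they are homogeneous of the positive degrees $\lambda_{p,\nu}^{(l)}-\lambda_{p,\nu}^{(k)}$. The fibre contains the origin and is finite, so its length is the product of the degrees divided by the product of the weights. At $p$, the product of the weights is
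\[
\prod_j(\ell_j(p)-1)!=\prod_\nu\ \prod_{1\le k<l\le\alpha_{p,\nu}}(l-k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:descent}, $M(\kappa)$ is the part of $\cX$ over one value of $(\mu,b_1)$. It is therefore finite and flat of degree $N(\kappa)$ over $\bigoplus_{j\ge2}B_j(\alpha)$, which has dimension $d(\alpha)-g$.
\end{proof}

\section{Reducibility of the Bol representation}\label{sec:red}

This section contains the proof of Theorem~\ref{thm:main}. Throughout, $\alpha=\beta'+\beta''$ and all three types are admissible. Write $r',r''$ for the ranks, $d'=d(\beta')$, $d''=d(\beta'')$ and $\eps=-\form{\beta'}{\beta''}$. From the definitions,
\begin{equation}\label{eq:d}
d(\alpha)=d'+d''+\eps-1.
\end{equation}

\subsection{Splittings that force reducibility}

We use Scott's inequality \cite{Sco}, in the way familiar from the theory of rigid local systems \cite{Kat}. It states that if a group $G$ is generated by elements $h_i$ with $h_1\cdots h_m=1$, then every finite-dimensional representation $\mathcal H$ satisfies
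\[
\sum_i\codim\mathcal H^{h_i}\ge\codim\mathcal H^G+\codim(\mathcal H^*)^G.
\]

\begin{Lemma}\label{lem:scott}
If $s(\beta',I)\in\Z$ for some $I$ and $\eps\le1$, then every $L\in X_\mu$ is reducible.
\end{Lemma}

\begin{proof}
Let $V$ be the solution space of $L$. Suppose first that $d'=0$, so that $g=0$. Take the exponents that occur in \eqref{eq:s2} and shift one of those at a cusp by $s(\beta',I)$. They then satisfy the Fuchs relation. By Proposition~\ref{prop:finite}, there is a representation $W$ of type $\beta'$ on which the characteristic polynomial of each $T_\sigma$, $\sigma\in\Sigma$, divides that on $V$.

Jordan blocks of sizes $a_i$ on $W$ and $a'_j$ on $V$ with a common eigenvalue contribute $\sum_{i,j}\min(a_i,a'_j)\ge\min(\sum a_i,\sum a'_j)$ to $\dim\Hom_{T_\sigma}(W,V)$. So this dimension is at least $r'$. Scott's inequality for $\mathcal H=\Hom(W,V)$ now gives
\[
\dim\Hom_\pi(W,V)+\dim\Hom_\pi(V,W)\ge\form{\beta'}\alpha+cr'=2-2d'-\eps>0.
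\]
Hence $V$ is reducible. By \eqref{eq:compl}, the same argument applies if $d''=0$.

Now let $d',d''\ge1$. Then $\form{\beta'}{\beta'}\le-cr'$ and $\form{\beta''}{\beta''}\le-cr''$. The form is Lorentzian, because
\begin{equation}\label{eq:lorentz}
\form{\beta'}{\beta''}=-vr'r''+\sum_{p,\nu}\Big(\beta'_{p,\nu}-\frac{r'}{e_p}\Big)\Big(\beta''_{p,\nu}-\frac{r''}{e_p}\Big).
\end{equation}
The reversed Cauchy--Schwarz inequality gives $\eps\ge c\sqrt{r'r''}$, so $n=2$ and $c=1$. Then $g=d'\ge1$ and $\eps\ge2g-1$, which forces $g=1$ and $\beta'=\beta''$. The $T_p$, $p\in P$, are scalars, and $s(\beta',I)\in\Z$ says that $[S_1,S_1']$ has the eigenvalue $1$. This commutator therefore has trace $2$, so the two $2\times2$ matrices have a common eigenvector.
\end{proof}

\subsection{The reducible locus at infinity}

Let $\cZ(\beta')\subset\cX$ consist of the pairs $(\mu,L)$ for which $L$ has an invariant subspace of type $\beta'$, and let $Z_\mu(\beta')$ be its fibre over $\mu$. By compactness of the Grassmannian, $\cZ(\beta')$ is closed in the classical topology.

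Each $L$ defines a logarithmic connection on the fixed jet bundle $E$ with local coordinates $(y,\theta y,\dots,\theta^{n-1}y)$. Since the singularities are regular, invariant subspaces correspond to invariant algebraic subbundles $E'$. Subbundles of given degree form a bounded family. So $\cZ(\beta')$ is a countable union of constructible sets, each the image of a variety of triples $(\mu,L,E')$. For fixed $\mu$, the residue formula allows only finitely many degrees. Hence $Z_\mu(\beta')$ is Zariski closed.

\begin{Lemma}\label{lem:boundary}
We have $\dim Z_\mu(\beta')\le d'+d''$ for all $\mu$. Let $H_0\subset H$ be an affine subspace, and suppose that the part of $\cZ(\beta')$ over $H_0$ contains an analytic germ of dimension at least $\dim H_0+d'+d''$. Then $Z_\mu(\beta')$ is nonempty of dimension $d'+d''$ for every $\mu\in H_0$.
\end{Lemma}

\begin{proof}
Give $f_j$ in \eqref{eq:f} the weight $j$. Compactify the space of operators to a weighted projective space $\PP$ by adding a coordinate of weight $1$. We regard the points at infinity as polynomials $\chi=\xi^n+\sum f_j\xi^{n-j}\ne\xi^n$ up to scaling, and we regard the elements of $B(\beta')$ and $B(\beta'')$ as polynomials in the same way. Let $H_0$ be any affine subspace. Take an irreducible variety of triples $(\mu,L,E')$ over $H_0$, and let $\overline Z$ be the closure of its image in $H_0\times\PP$. The finite points of $\overline Z$ lie in $\cZ(\beta')$.

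We claim that every point $\chi$ at infinity of $\overline Z$ factors as $\chi'\chi''$ with $\chi'\in B(\beta')$ and $\chi''\in B(\beta'')$. Such a point is the limit of a triple $(\mu,L,E')$ over $\K=\C((t))$ with $\mu$ defined over $R=\C[[t]]$. After replacing $t$ by a root, there is $\hbar\in tR$ such that the $\hbar^jf_j$ are defined over $R$ and reduce to the coefficients of $\chi$.

The coordinates $Y=((\hbar\theta)^ky)$ extend $E$ to a vector bundle $\mathcal E$ on the regular surface $C\times\operatorname{Spec}R$. On it, the equation has the local form $\hbar\theta Y=AY$ with $A$ regular. Let $\mathcal E'$ be the saturated subsheaf extending $E'$, and let $\mathcal E''$ be the double dual of $\mathcal E/\mathcal E'$. Both are reflexive, hence locally free, and both inherit systems of the same form, with matrices $A'$ and $A''$. Modulo $t$, these matrices become endomorphisms with values in $\Omega$. Their characteristic polynomials $\chi',\chi''$ satisfy $\chi'\chi''=\chi$, as one sees at the generic point of $C$.

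At $p\in P$, the two systems have no logarithms and have types $\beta'$ and $\beta''$. So Lemma~\ref{lem:limit} gives the required orders of vanishing. At a cusp, the eigenvalues of $A'(0)$ and $A''(0)$ are among the $\hbar\mu_i$, which vanish modulo $t$. This proves the claim.

By the claim and Lemma~\ref{lem:ok}, each fibre of $\overline Z\to H_0$ meets the divisor at infinity in dimension less than $d'+d''$, where the empty set has dimension $-1$. This divisor is ample, so each fibre has dimension at most $d'+d''$. Taking $H_0=\{\mu\}$ gives the first assertion.

Under the second hypothesis, Baire's theorem lets us choose $\overline Z$ of dimension at least $\dim H_0+d'+d''$. The proper map $\overline Z\to H_0$ must then be surjective, with all fibres of dimension $d'+d''$. No component of a fibre can lie at infinity, and the assertion follows.
\end{proof}

\subsection{Construction of reducible equations}

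The following lemma rests on a standard cocycle computation; compare \cite{Gol}. Let $\mathrm{Rep}$ be the manifold of representations of type $\alpha$ on $\C^n$. It is the product of $2g+c-1$ copies of $\mathrm{GL}(n,\C)$ and of the conjugacy classes of the $T_p$, $p\in P$. Put $W'=\C^{r'}$ and $W''=\C^n/W'$. Let $\mathcal M\subset\mathrm{Rep}$ be defined by $T_\infty W'=W'$. Let $\mathcal M_0\subset\mathcal M$ be the set where $W'$ is a subrepresentation of type $\beta'$.

\begin{Lemma}\label{lem:codim}
Near a point of $\mathcal M_0$ with $\Hom_\pi(W'',W')=0$, the set $\mathcal M_0$ is defined in $\mathcal M$ by $\eps$ equations.
\end{Lemma}

\begin{proof}
In the conjugacy class of $T_p$, the elements that preserve $W'$ with the prescribed multiplicities form one orbit of the stabilizer of $W'$. Its codimension is $r'r''-\sum_\nu\beta'_{p,\nu}\beta''_{p,\nu}$. Each of the other $2g+c-1$ generators imposes $r'r''$ conditions. So $\mathcal M_0$ is smooth of codimension $\eps+r'r''$ in $\mathrm{Rep}$. It remains to show that $\mathcal M$ is smooth of codimension $r'r''$.

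Tangent vectors to $\mathrm{Rep}$ are cocycles $u\colon\pi\to\mathfrak{gl}_n$. The values $u(T_p)\in(1-T_p)\mathfrak{gl}_n$ for $p\in P$, and the values on the other $2g+c-1$ generators, can be chosen freely. We must show that the images of $u(T_\infty^{-1})$ fill $\Hom(W',W'')$. Let a linear form $\psi$ on this space annihilate them all. Expand $u(T_\infty^{-1})$ by \eqref{eq:relation}, using
\[
u([S,S'])=(1-SS'S^{-1})u(S)+(S-[S,S'])u(S').
\]
Going through the factors from left to right, we find that $\psi$ is fixed by every generator. So $\psi\in\Hom_\pi(W'',W')=0$.
\end{proof}

\begin{Proposition}\label{prop:construct}
Suppose that $s=s(\beta',I)\in\Z_{\ge0}$ and $\eps\ge2$. Then the reducible operators in $X_\mu$ form a nonempty set of dimension at least $d'+d''$.
\end{Proposition}

Let $H_0\subset H$ be the hyperplane on which $\mu_I$ has its given value. By Lemma~\ref{lem:boundary}, it is enough to find a germ of dimension $\dim H_0+d'+d''$ in $\cZ(\beta')$, at any point over $H_0$. For $n\ge3$ we use a point where all $s$ unforced zeros of the Wronskian have moved into a cusp.

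\begin{proof}[Proof for $n\ge3$]
The adjoint of $L$ is, up to sign, an operator on $\cN^{-1}\otimes\Omega^{1-n}$ with opposite exponents and dual monodromy. Passing to adjoints replaces $(\beta',I)$ by $(\beta'',I^c)$, and it preserves $s$ by the Fuchs relation. So we may assume $r'\le r''$. Then $r''\ge2$.

\textbf{Step 1.} We choose the base point. Take indices $k\in I$ and $l\notin I$ over the cusp $\infty$. Let $I'=(I\setminus\{k\})\cup\{l\}$, and let $I''$ be its complement. Put
\[
H^*=\{\mu\in H_0:\mu_l=\mu_k+s\}.
\]
This space is defined by fixing the three independent linear forms $\mu_{I'}$, $\mu_{I''}$ and $\mu_l-\mu_k$, and on it $s(\beta',I')=0$. Choose $\mu^*\in H^*$ very general. This means that every integral linear form which is not a combination of these three takes a value outside the group generated by $1$ and the $\lambda_p^{(j)}$. The coefficients of a combination of the three forms are constant on $I'\setminus\{l\}$ and on $I''\setminus\{k\}$. Comparing coefficients gives the following facts.
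\begin{itemize}
\item[(i)] If $i\ne i'$ and $\mu_i^*-\mu_{i'}^*\in\Z$, then either $\{i,i'\}=\{k,l\}$, or $\{i,i',k,l\}$ is the whole index set. The second case requires $c=1$ and $n\le4$. In neither case do $i$ and $i'$ both lie in $I$.
\item[(ii)] The sum $\mu_J^*$ lies outside that group if $J$ is a nonempty proper subset of $I''\setminus\{k\}$. If $r'\ge2$, the same holds for nonempty proper subsets of $I'$ and of $I''$.
\end{itemize}

By Proposition~\ref{prop:finite}, there is an operator $L'$ on $\cN$ of type $\beta'$, without logarithms on $P$, which has the lowest exponents in each class and the exponents $\mu^*_i$, $i\in I'$, at the cusps. Likewise there is an operator $L''$ on $\cN\otimes\Omega^{r'}$ of type $\beta''$ with the remaining exponents. The Fuchs relations hold because $s(\beta',I')=0$.

The product $L^*=L''L'$ lies in $X_{\mu^*}$. Indeed, indicial polynomials multiply. Moreover, if $L''w=0$ and $w\in x^a\C\{x\}$ has exponent $a$ at $p\in P$, then no exponent of $L'$ lies in $a+\Z_{\ge0}$. So $L'y=w$ is solvable in $x^a\C\{x\}$, and $L^*$ has no logarithms at $p$. The solution space of $L^*$ is an extension of $W''=\ker L''$ by $W'=\ker L'$.

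\textbf{Step 2.} We show that $L'$ and $L''$ can be chosen so that
\begin{equation}\label{eq:hom}
\Hom_\pi(W',W'')=\Hom_\pi(W'',W')=0.
\end{equation}
If $g\ge1$, multiply the solutions of $L'$ by $\exp\int\omega$ for a very general $\omega\in H^0(K_C)$. Comparing determinants shows that $W'$ and $W''$ then have no common composition factor. If $c\ge2$, they have no common eigenvalue at a second cusp, by (i). So let $g=0$ and $c=1$.

Suppose that $r'\ge2$. Taking determinants in \eqref{eq:relation} and using (ii), we see that $W'$ and $W''$ are irreducible. By (i), they can be isomorphic only if $r'=r''=2$ and $\beta'=\beta''$. In that case $2d''=\eps\ge2$, so there are infinitely many choices of $L''$. Only finitely many of them have monodromy $W'$. To see this, consider the pairs of multivalued sections with the monodromy matrices of $W'$ and a fixed growth bound at $D$. They form a finite-dimensional space. The Wronskian is a homogeneous polynomial map on it which vanishes only at $0$, since $W'$ is irreducible. It therefore has finite fibres. On $\PP^1$, the exponents determine the Wronskian of $L''$ up to a scalar, and the finiteness follows.

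Suppose that $r'=1$. If \eqref{eq:hom} fails, then $W'$ is a subrepresentation or a quotient of $W''$. On the complementary factor, $T_\infty$ has the eigenvalues $\ee(\mu_i^*)$, $i\in I''\setminus\{k\}$. This factor is irreducible by (ii), so $\beta''-\beta'$ is admissible. Apply Lemma~\ref{lem:boundary} in order $r''$. The $L''$ for which \eqref{eq:hom} fails lie in a set of dimension at most $d(\beta')+d(\beta''-\beta')=d''-\eps<d''$, and we choose $L''$ outside it.

\textbf{Step 3.} We deform $L^*$. For $(\mu,L)\in\cX$ near $(\mu^*,L^*)$ and each $i\in I$ over $\infty$, consider solutions at $\infty$ of the form
\[
y_i=x^{\mu_i}\sum_{h\ge0}a_{i,h}x^h\ne0,
\]
where $a_{i,0}$ may vanish. Choose $m$ so large that $\mu_i^*+h$ is never an exponent of $L^*$ at $\infty$ for $h>m$. The recursion \eqref{eq:rec} is empty for $h=0$. It gives $m$ equations for $1\le h\le m$, and it determines the later coefficients holomorphically. So the data $(\mu,L,([y_i]))$ form an analytic set
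\[
\widetilde\cX\subset\cX\times(\PP^m)^{r'}
\]
whose dimension is at least $\dim\cX$ at each point.

By (i), the exponents of $L'$ at $\infty$ are distinct modulo $\Z$. Its Frobenius solutions define a base point of $\widetilde\cX$, at which $y_k$ is the solution with exponent $\mu_l^*=\mu_k^*+s$. This is where we use $s\ge0$. Near the base point, the $y_i$ span a $T_\infty$-stable space $W$ of dimension $r'$. A holomorphic basis adapted to $W$ gives a map of germs $\widetilde\cX\to\mathcal M$. By Lemma~\ref{lem:codim} and \eqref{eq:d}, the germ on which $W$ is a subrepresentation of type $\beta'$ has dimension at least
\[
\dim\cX-\eps=cn-1+d(\alpha)-\eps=\dim H_0+d'+d''.
\]

On this germ, the eigenvalues of the $T_\sigma$ on $W$ are the $\ee(\mu_i)$, $i\in I$. This holds by construction at $\infty$, and by continuity and (i) at the other cusps. Taking determinants in \eqref{eq:relation} shows that $\mu_I$ is constant, so the germ lies over $H_0$.

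Finally, the base point is isolated in its fibre over $\cX$. Indeed, $W'$ is isolated among the invariant subspaces of $L^*$ by \eqref{eq:hom}, and the $[y_i]$ are its $T_\infty$-eigenlines. So the germ maps finitely onto a germ of the same dimension in $\cZ(\beta')$.
\end{proof}

For $n=2$ the space $H^*$ can be empty. In this case we let the unforced zeros cluster like those of a Hermite polynomial.

\begin{proof}[Proof for $n=2$]
At a point where $\alpha$ uses two classes, logarithms cannot occur. Move all such points from $P$ to $\Sigma$, and enlarge $I$, $H$ and $H_0$ accordingly. This changes none of $X_\mu$, $s$, $\eps$ and $d'=d''=g$. Lemma~\ref{lem:boundary} still applies, since it does not involve $\Gamma$. Now $\eps=2g-2+c\ge2$, so $H^0(K_C(\Sigma))$ has dimension $g+c-1\ge2$. A general member $\omega$ has a simple zero $o\notin D$. Choose a coordinate at $o$ with $\omega=x\,dx$.

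For a monic polynomial $G$ of degree $s$ close to $x^s$, choose a differential $\eta_G$, holomorphic in $G$, with polar part $dG/G$ near $o$ and otherwise at most a simple pole at $\infty$. Let $\nabla'$ and $\nabla''$ be first order operators on $\cN$ and $\cN\otimes\Omega$, with the lower and the upper exponents on $P$ respectively. Such pairs form an affine space of dimension $2(g+c-1)=\dim H_0+d'+d''$. Let them vary in a small ball, and for large $\zeta$ put
\[
L=(\nabla''+\eta_G)(\nabla'-\eta_G-\zeta^2\omega).
\]
Near $o$ we have $L=(\partial_x-b+G'/G)(\partial_x-a-G'/G)$, with $a,b$ holomorphic and $a-b=\zeta^2x+O(1)$. Expanding shows that $L$ is holomorphic there if and only if $G$ divides $G''+(a-b)G'$. With $\widetilde G(\xi)=\zeta^sG(\xi/\zeta)$, the condition becomes
\[
\widetilde G''+\big(\xi+O(1/\zeta)\big)\widetilde G'\equiv0\pmod{\widetilde G}.
\]
These are $s$ equations for the $s$ coefficients of $\widetilde G$, holomorphic in $1/\zeta$ and $(\nabla',\nabla'')$. At $1/\zeta=0$ they say $\widetilde G''+\xi\widetilde G'=s\widetilde G$, which has exactly one monic polynomial solution. This isolated solution persists for large $\zeta$ and all $(\nabla',\nabla'')$ in the ball. As in Step~1, the resulting operators have no logarithms on $P$. So they lie in $\cZ(\beta')$, over $H_0$.

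Since $\omega$ has a nonzero period on $C\setminus D$, we can fix a large $\zeta$ for which the two factors have different monodromy. Then $L$ has at most two factorizations, and a factorization determines $G,\nabla',\nabla''$. We thus obtain a germ of the required dimension.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:descent}, we may work with $X_\mu$. If $\alpha$ is degenerate, Lemma~\ref{lem:forced} applies. Let $\alpha$ be admissible. If $\eps(\kappa)\le1$, Lemma~\ref{lem:scott} applies, and this proves (1).

By Lemmas~\ref{lem:split} and~\ref{lem:fuchs}, the reducible locus is the union of the closed sets $Z_\mu(\beta)$ over the splittings $(\beta,I)$ with $s(\beta,I)\in\Z_{\ge0}$. This proves (2). In case (3), Lemma~\ref{lem:boundary} and \eqref{eq:d} show that this union has dimension at most $d(\alpha)-\eps(\kappa)+1$. Proposition~\ref{prop:construct} shows that it is nonempty and attains this dimension. \qed

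\section{The MODEs on $\SL(2,\Z)$}\label{sec:sl2}

We now specialize to $g=0$, $c=1$ and $v=1/6$. Write a type as $(a_0,a_1;b_0,b_1,b_2)$, listing its multiplicities at $\ii$ and at $\rho$. A type of rank $r\ge2$ is admissible if and only if
\begin{equation}\label{eq:adm}
\max_jb_j\le\min_ja_j,\qquad\text{and}\qquad\min_jb_j\ge1\ \text{ when }r\ge3.
\end{equation}
By \eqref{eq:lorentz}, $d(\alpha)\le1+n(n-6)/12$. So if $n\le5$ and $\alpha$ is admissible, then $d(\alpha)=0$, and by \eqref{eq:d} every splitting has $\eps\le1$.

\begin{proof}[Proof of Corollary~\ref{cor:three}]
By \eqref{eq:adm}, $\alpha$ is admissible if and only if it is $(2,1;1,1,1)$ up to order. Since the exponents at $\ii$ and at $\rho$ each add up to $3$, this is equivalent to (a) and (b). Assume these conditions. Then \eqref{eq:three} is the number $N(\kappa)$ of Theorem~\ref{thm:exist}.

By Theorem~\ref{thm:main}(2), Lemma~\ref{lem:scott} and \eqref{eq:compl}, the MODE is reducible if and only if $s(\beta,I)\in\Z$ for some splitting with $\beta$ of rank $1$. Such a $\beta$ uses the class of $\kappa_\ii'$ at $\ii$ and any class at $\rho$, so
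\[
s(\beta,I)=-\frac16-\kappa_\infty^{(k)}-\frac12\kappa_\ii'-\frac13\kappa_\rho^{(l)}-\sum_{j=1}^m\kappa_{z_j}^{(1)},
\qquad k,l\in\{1,2,3\}.
\]
By (a), $\frac12\kappa_\ii'\in\frac13\Z$. Also $\kappa_{z_j}^{(1)}\in\frac13\Z$, and by (b) the numbers $\frac13\kappa_\rho^{(l)}$ represent all of $\frac13\Z/\Z$. So an integer value occurs exactly when some $\kappa_\infty^{(k)}$ lies in $\frac16+\frac13\Z$, that is, when (c) fails.

Finally, assume only (a) and (H3), and suppose that the MODE is reducible. After a twist by a character, its monodromy is a representation of $\mathrm{PSL}(2,\Z)=\langle T_\ii\rangle*\langle T_\rho\rangle$ in which $T_\infty$ has a single eigenvalue $\zeta$. There is a composition factor of dimension $1$, so $\zeta^6=1$. On an irreducible factor of dimension $2$ we would have $\det T_\ii=-1$, and hence $\zeta^6=(\det T_\infty)^3=-1$. So all three factors are characters. They coincide, because a character is determined by its value at $T_\infty$. Thus $T_\ii$ is a scalar, contrary to (a).
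\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
The case $n\le5$ was treated above. Let $n\ge6$ and $P=\{\ii,\rho\}$. Take the exponents $0,1,\dots,n-1$ at both points, and $\kappa_\infty=(-m,0,\dots,0,m)$ with $m\in\Z$. For $m=0$, the set $M(\kappa)$ contains $y^{(n)}=0$, whose Bol representation is the irreducible representation $\mathrm{Sym}^{n-1}$. So $\alpha$ is admissible, and by Lemma~\ref{lem:scott} every splitting with $s\in\Z$ has $\eps\ge2$. These facts do not depend on $m$. It suffices to find one splitting with $s\in\Z$. We can then make $s\ge0$ by taking $m$ large and letting $I$ select $-m$ but not $m$.

For even $n$, take $\beta=(1,1;1,1,0)$ with a suitable position of the zero. The three positions give $s\equiv-\frac{n-2}6-\frac j3\pmod\Z$ with $j=0,1,2$, and one of these values is an integer. For odd $n$, take $\beta$ of rank $1$, using the classes of $a\in\{0,1\}$ and $b\in\{0,1,2\}$. Then $s\equiv-\frac{n-1}{12}-\frac a2-\frac b3$, which is an integer for one choice.

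For $n\ne7$ we have $\lceil n/3\rceil\le\lfloor n/2\rfloor-1$, so $\alpha-\beta$ satisfies \eqref{eq:adm}. For $n=7$ the choice is $a=1$, $b=0$, and $\alpha-\beta=(4,2;2,2,2)$ satisfies it too.
\end{proof}

\begin{Example}
Let $n=6$ in the last proof. Then $d(\alpha)=N(\kappa)=1$, and $M(\kappa)$ is a line, along which $Q_6$ changes by multiples of the discriminant $\Delta$. For $m=0$, every $s(\beta,I)$ is negative. So $y^{(6)}+t\Delta y=0$ is irreducible for all $t\in\C$. For $m=1$, the type $\beta=(1,1;1,0,1)$ gives $s=0$ and $\eps=2$. So the line contains finitely many reducible equations, and at least one.
\end{Example}

\appendix

\section{Solutions without logarithms at a regular singular point}\label{app}

We collect here the two local facts used above. Write \eqref{eq:local} as $L=\sum_{k\ge0}x^kP_k(\theta)$. Then $P_0$ is the indicial polynomial, and $P_k(\theta)=\sum_ju_{j,k}\theta^{n-j}$ for $k\ge1$. A series $x^\lambda\sum_{h\ge0}a_hx^h$ is a solution if and only if
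\begin{equation}\label{eq:rec}
P_0(\lambda+h)a_h+\sum_{k=1}^hP_k(\lambda+h-k)a_{h-k}=0\qquad\text{for all }h\ge0.
\end{equation}
Over $\C$ such series converge, locally uniformly in holomorphic parameters. The first fact is Frobenius' method, and it holds formally over any field containing $\C$.

\begin{Lemma}\label{lem:frob}
Fix $P_0$ with distinct complex roots, and give $u_{j,k}$ the weight $k$. For each pair of roots $\lambda,\lambda+h$ with $h\in\Z_{>0}$ there is a polynomial in the $u_{j,k}$, $k\ge1$, homogeneous of weight $h$, such that $L$ has no logarithmic solutions if and only if all these polynomials vanish.
\end{Lemma}

\begin{proof}
For each root $\lambda$, put $a_0=1$. For $h\ge1$, put $a_h=0$ if $\lambda+h$ is a root, and otherwise solve \eqref{eq:rec} for $a_h$. Then $a_h$ is homogeneous of weight $h$. The polynomials are the left sides of the unused equations \eqref{eq:rec}. If they vanish, we have $n$ independent solutions without logarithms. Conversely, a basis of such solutions can be put in reduced echelon form, and it then consists of these series.
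\end{proof}

The second fact describes the limit of systems without logarithms as they degenerate to a Higgs field, in the sense of the $\lambda$-connections of Deligne and Simpson. The estimate of minors at the end of its proof is the usual one for parabolic Higgs fields; compare \cite{BK}. Let $R=\C[[t]]$ and $\K=\C((t))$, and let a bar denote reduction modulo $t$.

\begin{Lemma}\label{lem:limit}
Let $0\ne\hbar\in tR$, and let $A$ be an $r\times r$ matrix over $R[[x]]$. Suppose that $\hbar\theta Y=AY$ has a basis of solutions consisting of $m_\nu$ vectors in $x^\nu\K((x))^r$ for each $\nu\in\C/\Z$. List the integers $1,\dots,m_\nu$ for all $\nu$ as $\ell_1\le\dots\le\ell_r$. Then the coefficient of $\xi^{r-j}$ in $\det(\xi-\bar A)$ is divisible by $x^{\ell_j}$.
\end{Lemma}

\begin{proof}
The matrix $A(0)/\hbar$ has $m_\nu$ eigenvalues in the class $\nu$. A flag in $\K^r$ meets $R^r$ in a flag of direct summands. So after a change of basis over $R$, the matrix $A(0)$ is block upper triangular, with one block for each distinct eigenvalue, in any order we wish. Multiplying the first block of coordinates of $Y$ by $x$ makes the replacement
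\[
A=\begin{pmatrix}A_{11}&A_{12}\\xA_{21}&A_{22}\end{pmatrix}
\longmapsto
\begin{pmatrix}A_{11}+\hbar&xA_{12}\\A_{21}&A_{22}\end{pmatrix}.
\]
This keeps the entries in $R[[x]]$ and leaves $\det(\xi-\bar A)$ unchanged. It raises the chosen eigenvalue of $A(0)/\hbar$ by $1$.

After finitely many such steps, the eigenvalues in each class coincide. The system is then formally equivalent over $\K$ to $\hbar\theta Y=A(0)Y$. As there are no logarithms, $A(0)$ is diagonalizable over $\K$. In a basis as above, its diagonal blocks are therefore scalars in $\hbar\C$. So $\bar A(0)$ is strictly block upper triangular, with blocks of sizes $m_\nu$.

Consider a principal $j\times j$ submatrix of $\bar A$ with $j_\nu$ indices in the block $\nu$, and let $l=\max_\nu j_\nu$. At $x=0$ it is strictly block triangular, so its kernel has dimension at least $l$. Its determinant is thus divisible by $x^l$. Finally $j\le\sum_\nu\min(m_\nu,l)$, which means that $l\ge\ell_j$.
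\end{proof}

\end{document}
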